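\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Leb}{\mathbb{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Ctn}{\mathrm{C}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
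\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{A short proof of the structure theorem for multi-dimensional martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De March's structure theorem says that the partial gradient $c_x(x,\cdot)$ of the cost is affine on a set carrying the conditional law of an optimal martingale coupling, and that every non-degenerate configuration of this kind occurs. Its original proof rests on the quasi-sure duality theory and on a regularity result for the dual optimizers. We give a proof which needs neither. Apart from the irreducible paving, which enters the statement, its tools are the Hahn--Banach theorem, the Koml\'os theorem and the Lebesgue density theorem. We also show by examples that the printed statement needs two corrections, concerning closed supports and the regularity of one density.

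\bigskip
\no{\bf Key words.} Martingale optimal transport, local structure, Lagrange multipliers, density points.
\end{abstract}

\section{Introduction}

Martingale optimal transport comes from model-free finance, where it gives the extreme prices of a derivative that are compatible with observed option prices, see Beiglb\"ock, Henry-Labord\`ere \& Penkner \cite{BHP} and Galichon, Henry-Labord\`ere \& Touzi \cite{GHT}. One maximizes the expectation of $c(X,Y)$ over the one-step martingales $(X,Y)$ with given marginals on $\R^d$.

We are concerned with the conditional law of $Y$ given $X=x$ under an optimizer. On the line, Beiglb\"ock \& Juillet \cite{BJ} and Henry-Labord\`ere \& Touzi \cite{HT} found classes of costs for which it charges at most two points. In higher dimension, Ghoussoub, Kim \& Lim \cite{GKL} studied the distance cost by constructing dual optimizers on a convex paving attached to the coupling, and then regularizing them. For general costs, De March \cite[Theorem 2.2]{DM} showed that the conditional law is carried by a set on which $c_x(x,\cdot)$ agrees with an affine map, and he gave a converse.

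The proof in \cite{DM}, the only one known to us in this generality, imports two results from \cite{DMqs}. The first is the existence of dual optimizers on the irreducible components of De March \& Touzi \cite{DT}, which relies on the theory of tangent convex functions. The second is the local regularity of these optimizers, which allows for the use of Rademacher's theorem.

Our proof differs on both points. First, we do not solve the dual problem. We perturb a coupling by resampling $X$ in its own component while keeping $Y$. The second marginal is then preserved for free, so that multipliers are needed only in the variable $x$. They are produced by Hahn--Banach in $\Leb^1$, and their compactness reduces to the equivalence of norms on a space of affine functions. Second, we prove no regularity for the multipliers. We add two inequalities, after which the multipliers only contribute a negligible term at density points.

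Several ideas are borrowed. The Koml\'os theorem is the usual route to dual limits in this subject \cite{BNT,GKL,DT}. Irreducibility, or a well spread reference coupling, serves as a constraint qualification in \cite{BBST,NW,CMS,MW}, in settings with a single component. Replacing the differentiability of potentials by a two-point inequality and a density argument is due, in classical transport, to Champion \& De Pascale \cite{CD}. Finally, Step 3 in Subsection \ref{subsect:density} and the construction of the maps $T_i$ in the converse follow \cite{DM}.

Section \ref{sect:main} states the theorem, derives it from two propositions, and gives the examples which delimit the statement. Section \ref{sect:proof} proves the two propositions and justifies the last example.

\bigskip
\no{\bf Notation}\quad We write $\interior$, $\ri$, $\cl$, $\conv$ and $\aff$ for the interior, relative interior, closure, convex hull and affine hull, and $\dim B:=\dim\aff B$. The affine maps of $\R^d$ into itself form the set $\Aff_d$. The coordinates on $\Omega:=\R^d\times\R^d$ are $(X,Y)$, and $\Gamma_x:=\{y:(x,y)\in\Gamma\}$ for $\Gamma\subset\Omega$. For a probability $\P$ on $\Omega$, $\P_x$ is the law of $Y$ given $X=x$, $\supp\P_x$ is its closed support, and $\P[f]:=\int f\,d\P$, where $\infty-\infty=\infty$. A function $f$ on a relatively open convex set $I$ has the sub-gradient $p$ at $x$ if $p$ is parallel to $I$ and $f(z)\ge f(x)+p\cdot(z-x)+o(|z-x|)$ as $z\to x$ in $I$. It is sub-differentiable if it has a sub-gradient at every point.

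\bigskip
\no{\bf The martingale optimal transport problem}\quad Let $\mu,\nu$ be probability measures on $\R^d$ with finite first moments, increasing in the convex order. By Strassen \cite{Str}, the set $\Mc(\mu,\nu)$ of their couplings $\P$ with $\P[Y|X]=X$ is not empty. We call optimal those which attain
\begin{equation}\label{pb:MOT}
\Sbf_{\mu,\nu}(c):=\sup_{\P\in\Mc(\mu,\nu)}\P[c].
\end{equation}

\section{Main results}\label{sect:main}

\subsection{Main structure theorem}

The hypotheses are phrased in terms of the irreducible paving \cite[Theorem 2.1]{DT}. This is a partition of $\R^d$ into relatively open convex sets $I(x)\ni x$, which does not depend on the cost, and for which some $\Ph\in\Mc(\mu,\nu)$ satisfies
\begin{equation}\label{eq:paving}
\supp\P_x\subset\cl I(x)=\cl\conv\supp\Ph_x\quad\mu\mbox{-a.e.,}\quad\mbox{for all }\P\in\Mc(\mu,\nu).
\end{equation}
The set-valued map $\cl I$ is Borel on a Borel set of full $\mu$-measure, to which $x$ is tacitly restricted. We disintegrate $\mu=\int\mu_I\,\eta(dI)$, where $\eta$ is the law of $I(X)$ and $\mu_I[I]=1$. The following is Assumption 2.1 of \cite{DM}.

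\begin{Assumption}\label{ass}
{\rm (i)} The cost $c:\Omega\to\R$ is upper semi-analytic, $\Sbf_{\mu,\nu}(c)<\infty$, and $c\ge\alpha(X)+\beta(Y)+\gamma(X)\cdot(Y-X)$ with $\alpha\in\Leb^1(\mu)$, $\beta\in\Leb^1(\nu)$ and $\gamma$ Borel.

\no{\rm (ii)} For $\eta$-a.e.\ $I$, the functions $c(\cdot,y)$, $y\in\cl I$, are locally Lipschitz and sub-differentiable on $I$.

\no{\rm (iii)} For $\eta$-a.e.\ $I$, $\mu_I$ is absolutely continuous with respect to the Lebesgue measure of $\aff I$.
\end{Assumption}

In \cite{DM}, condition (ii) is also required to be uniform in $y$, which we shall not need. We use (i) only through the fact that $c$ is universally measurable and integrable under every $\P\in\Mc(\mu,\nu)$. Indeed $c^+$ is integrable, hence so is the positive part of $\gamma(X)\cdot(Y-X)$, and the negative part has the same conditional expectation given $X$.

In part (i) below, $c_x(x,y)$ is the gradient at $x$ of the restriction of $c(\cdot,y)$ to $I(x)$. An equality involving $c_x$ includes the claim that this gradient exists.

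\begin{Theorem}\label{thm}
{\rm (i)} Under Assumption \ref{ass}, there is a family $(A_x)_{x\in\R^d}\subset\Aff_d$ such that every optimal $\P^*$ satisfies, for $\mu$-a.e.\ $x$,
\[
x\in\ri\conv\supp\P^*_x\qquad\mbox{and}\qquad\P^*_x\big[c_x(x,Y)=A_x(Y)\big]=1 .
\]
If moreover the functions $c(x,\cdot)$, $x\in I$, are continuous on $\cl I$ for $\eta$-a.e.\ $I$, then $\supp\P^*_x\subset\{c_x(x,Y)=A_x(Y)\}$ for $\mu$-a.e.\ $x$.

\no{\rm (ii)} Let $x_0\in\R^d$, $A\in\Aff_d$, and let $S_0\subset\{c_x(x_0,Y)=A(Y)\}$ be compact with $x_0\in\interior\conv S_0$. Assume that $c$ is $\Ctn^{2,0}\cap\Ctn^{1,1}$ near $\{x_0\}\times S_0$ (so $c$ is continuous and $c_x$ is $\Ctn^1$ there), and that $c_{xy}(x_0,y)-\nabla A$ is invertible for $y\in S_0$. Then $S_0=\{y_1,\dots,y_k\}$ is finite, $k\ge d+1$, and there are marginals $\mu_0,\nu_0$ for which the only optimal coupling is
\[
\P^*(dx,dy)=\mu_0(dx)\sum_{i=1}^k\lambda_i(x)\,\delta_{T_i(x)}(dy),
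\]
where $T_i$ and $\lambda_i>0$ are $\Ctn^1$ on $\supp\mu_0\ni x_0$, and $T_i(x_0)=y_i$. The measure $\mu_0$ has a $\Ctn^\infty$ density. The measure $\nu_0$ has a continuous density, which is $\Ctn^1$ if $c_x$ is $\Ctn^2$ near $\{x_0\}\times S_0$.
\end{Theorem}

\begin{Remark}\label{rmk}
This departs from the wording of \cite[Theorem 2.2]{DM} in two places. There, the inclusion of the closed support is asserted without continuity in $y$, and the density of $\nu_0$ is asserted to be $\Ctn^1$ without the extra derivative. The first assertion is false by Example \ref{ex:support}. The second is false by Example \ref{ex:density}, the weights $\lambda_i$ being positive as they are in the proof and in the applications of \cite{DM}. That the gradient is taken along the component is implicit in \cite{DM}, and is necessary by Example \ref{ex:tangent}.
\end{Remark}

Part (i) follows from two independent statements. The first gives the multipliers.

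\begin{Proposition}\label{prop:mult}
Let Assumption \ref{ass} {\rm(i)--(ii)} hold, and let $\P$ be optimal. There is a Borel set $\Gamma\subset\{Y\in\cl I(X)\}$ with $\P[\Gamma]=1$ and the following property. For $\eta$-a.e.\ $I$, there are $D\subset I$ with $\mu_I[D]=1$ and affine functions $\ell_x:\aff I\to\R$, $x\in D$, such that
\begin{equation}\label{eq:key}
c(z,y)-c(x,y)\le\ell_z(y)-\ell_x(y)\qquad\mbox{for all }x,z\in D,\ y\in\Gamma_x .
\end{equation}
\end{Proposition}

The second differentiates this inequality. It requires no measurability.

\begin{Proposition}\label{prop:diff}
Let $I$ be relatively open and convex, with $c(\cdot,y)$ locally Lipschitz and sub-differentiable on $I$ for each $y\in\cl I$. Let $D\subset I$, sets $\Gamma_x\subset\cl I$ and affine functions $\ell_x$ satisfy \eqref{eq:key}, with $x\in\ri\conv\Gamma_x$ for $x\in D$. Then for all $x\in D$ outside a Lebesgue null subset of $\aff I$, $c_x(x,\cdot)$ exists on $\Gamma_x$ and agrees there with an affine map.
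\end{Proposition}

These are proved in Subsections \ref{subsect:mult} and \ref{subsect:density}.

\begin{proof}[\bf Proof of Theorem \ref{thm}]
\underline{(i) Step 1: one optimal coupling $\P$.} Take $\Gamma$ from Proposition \ref{prop:mult} and intersect it with $\{Y\in\supp\P_X\}$. In the continuous case \eqref{eq:key} extends to $y\in\cl\Gamma_x$, so we take $\Gamma_x=\supp\P_x$ for a.e.\ $x$.

For a.e.\ $x$, the measure $\P_x$ has barycenter $x$ and is carried by $\Gamma_x$. An affine function which is non-negative on $\Gamma_x$ and zero at $x$ then vanishes $\P_x$-a.s., hence on $\supp\P_x\supset\Gamma_x$. Thus $x$ cannot be properly separated from $\Gamma_x$, that is, $x\in\ri\conv\Gamma_x$. In the same way $x\in\ri\conv\supp\P_x$. Let $N$ be the set of $x$ for which $c_x(x,\cdot)$ fails to exist or to be affine on $\Gamma_x$. By Proposition \ref{prop:diff} and Assumption \ref{ass} (iii), $N$ is $\mu_I$-null for $\eta$-a.e.\ $I$.

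To conclude that $\mu[N]=0$, it remains to make $N$ measurable. Choose Borel maps $z_j$ with $\{z_j(x)\}_{j\ge1}$ dense in $I(x)$, by contracting towards $x$ a dense sequence of Borel selections of $\cl I(x)$. After a $\P$-null set is removed from $\Gamma$, the countably many functions $c(z_j(X),Y)$ are Borel on $\Gamma$. In the continuous case they are determined by the $c(z_j(X),z_k(X))$, so it suffices to remove a $\mu$-null set of $x$. As $c(\cdot,y)$ is continuous, the existence and the value of $c_x$ are obtained from these functions by countable operations, and so are Borel on $\Gamma$. Since $x\in N$ is witnessed by finitely many points of $\Gamma_x$, the set $N$ is analytic, hence $\mu$-measurable. This proves (i) for $\P$, with a family $A^\P$ which may depend on $\P$.

\smallskip
\no\underline{Step 2: all optimal couplings.} If optimal couplings exist, one of them, say $\P^\circ$, maximizes $\int\dim\supp\P_x\,\mu(dx)$ among them: take $\sum_{n\ge1}2^{-n}\P^n$ for a maximizing sequence $(\P^n)$. Set $A:=A^{\P^\circ}$. If $\P^*$ is optimal, so is $\P:=\frac12(\P^*+\P^\circ)$, and $\aff\supp\P_x=\aff\supp\P^\circ_x$ a.e.\ by maximality. The maps $A_x$ and $A^\P_x$ agree $\P^\circ_x$-a.s., hence on this affine space, which contains $\supp\P^*_x$. Step 1 for $\P$ now gives the claim for $\P^*$.

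\smallskip
\no\underline{(ii)} By the inverse function theorem, the points of $S_0$ are isolated zeros of $c_x(x_0,\cdot)-A$. So $S_0$ is finite, and $k\ge d+1$ because $\conv S_0$ has an interior point. Set
\[
F(x,y):=c(x,y)-(x-x_0)\cdot A(y)-M|x-x_0|^2 .
\]
As $c-F$ is affine in $y$, the costs $c$ and $F$ have the same optimal couplings for compactly supported marginals. Take $M$ so large that $F_{xx}$ is negative definite on $V\times W_i$, for a ball $V$ around $x_0$ and disjoint balls $W_i$ around the $y_i$. At $(x_0,y_i)$, $F_x$ vanishes and $F_{xy}$ is invertible. The implicit function theorem gives $\Ctn^1$ maps $T_i$ with $T_i(x_0)=y_i$ and $F_x(x,T_i(x))=0$, and $\nabla T_i=-F_{xy}^{-1}F_{xx}$ is invertible. On a small closed ball $B\subset V$ centered at $x_0$, each $T_i$ is therefore a diffeomorphism onto a subset of $W_i$. By strict concavity, for $y\in T_i(B)$ the only maximizer of $F(\cdot,y)$ on $B$ is $U(y):=T_i^{-1}(y)$.

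Write $x_0$ as a convex combination of the $y_i$ with positive weights. Freeze all weights but those of $d+1$ affinely independent points, and solve the linear system $\sum_i\lambda_i(x)\,(1,T_i(x))=(1,x)$ for the latter. For $B$ small, this gives positive $\Ctn^1$ weights. Let $\mu_0$ have a smooth density $f$ with support $B$, and let $\nu_0$ be the second marginal of $\P^*$. Every $\P\in\Mc(\mu_0,\nu_0)$ satisfies
\[
\P[F]\le\int F(U(y),y)\,\nu_0(dy),
\]
with equality if and only if $X=U(Y)$ a.s., that is, if and only if $\P=\P^*$. Finally, the density of $\nu_0$ is $(\lambda_if/|\det\nabla T_i|)\circ T_i^{-1}$ on $T_i(B)$ and zero elsewhere, so it is continuous. If $c_x$ is $\Ctn^2$, so are the $T_i$, and the density is $\Ctn^1$.
\end{proof}

\subsection{Sharpness of the statement}

In the first two examples Assumption \ref{ass} holds, and $c=0$ a.s.\ under every martingale coupling. In particular the coupling with an independent Gaussian increment is optimal.

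\begin{Example}\label{ex:support}
Let $d=1$, $\mu=\Nc(0,1)$, $\nu=\Nc(0,2)$ and $c(x,y)=x\mathbf 1_{\{y=0\}}$. Then $c_x(x,\cdot)=\mathbf 1_{\{0\}}$ is not affine on the closed support $\R$ of the Gaussian kernel.
\end{Example}

\begin{Example}\label{ex:tangent}
Let $d=2$, $\mu=\Nc(0,1)^{\otimes2}$, $\nu=\Nc(0,1)\otimes\Nc(0,2)$ and $c(x,y)=(x_1-y_1)\cos y_2$. All martingale couplings satisfy $Y_1=X_1$, and the components are the vertical lines. The full gradient $(\cos y_2,0)$ is not a.s.\ affine under the Gaussian kernel.
\end{Example}

\begin{Example}\label{ex:density}
Let $d=1$, $x_0=0$, $A(y)=y$, $S_0=\{-2,-1,0,1,2\}$, and let $n(y)$ be a point of $S_0$ nearest to $y$. Take $G\in\Ctn^2(\R)$ with $G(0)=G'(0)=0$ and $|G'|<1$, which is $\Ctn^3$ on no interval. The cost
\[
c(x,y):=x\,n(y)+G(x)\mathbf 1_{\{n(y)=0\}}
\]
satisfies the hypotheses of Theorem \ref{thm} (ii), but the conclusion cannot hold with two $\Ctn^1$ densities. This is proved in Subsection \ref{subsect:example}.
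\end{Example}

\section{Proofs of the main results}\label{sect:proof}

\subsection{Existence of the multipliers}\label{subsect:mult}

We extend each $\Q\in\Mc(\mu,\nu)$, without changing its name, to the law $\Q(dx,dy)\,\mu_{I(x)}(dz)$ of a triple $(X,Y,Z)$. The law $\rho=\int\mu_I\otimes\mu_I\,\eta(dI)$ of $(X,Z)$ is symmetric and does not depend on $\Q$. For $f:\Omega\to\R$, set
\[
\Delta f:=f(Z,Y)-f(X,Y),\qquad\mbox{and let}\qquad w:=\frac1{1+|\Delta c|}.
\]
The weight $w$ only serves to make $w\Delta c$ bounded. Let $\Lc$ be the vector space of functions $\ell(x,y)=\ell_x(y)=a(x)+b(x)\cdot y$, with $a$ and $b$ bounded and Borel.

\begin{Lemma}\label{lemma}
For every $\Q\in\Mc(\mu,\nu)$,
\[
\inf_{\ell\in\Lc}\Q\big[w(\Delta c-\Delta\ell)^+\big]\le\Sbf_{\mu,\nu}(c)-\Q[c].
\]
\end{Lemma}

\begin{proof}[\bf Proof]
The functional $H(f):=\inf_{\ell\in\Lc}\Q[(f-w\Delta\ell)^+]$ is sublinear on $\Leb^1(\Q)$. By Hahn--Banach, there is a linear form $\Lambda\le H$ with $\Lambda(w\Delta c)=H(w\Delta c)$. Since $\Lambda(f)\le\Q[f^+]$, we have $\Lambda(f)=\Q[uf]$ with $0\le u\le1$. Since $H(\pm w\Delta\ell)=0$, we have $\Q[uw\Delta\ell]=0$ for $\ell\in\Lc$.

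Now replace $X$ by $Z$ with probability $uw$. This defines a probability on $\Omega$,
\[
\Q'[f]:=\Q\big[(1-uw)f(X,Y)+uwf(Z,Y)\big]=\Q[f]+\Q[uw\Delta f].
\]
Its second marginal is $\nu$. It agrees with $\Q$ on $\Lc$, so its first marginal is $\mu$ and $\Q'[Y|X]=X$. Hence $\Q'\in\Mc(\mu,\nu)$, and $H(w\Delta c)=\Q'[c]-\Q[c]\le\Sbf_{\mu,\nu}(c)-\Q[c]$.
\end{proof}

We use the theorem of Koml\'os \cite{Kom} in this form: a sequence of $\R^m$-valued functions, bounded in $\Leb^1$ of a finite measure, has a subsequence whose Ces\`aro means converge a.e.\ in $\R^m$.

\begin{proof}[\bf Proof of Proposition \ref{prop:mult}]
Let $K:=\P[c]-\Ph[c]$. Lemma \ref{lemma}, applied to $(1-\frac1n)\P+\frac1n\Ph$ with $n\ge2$, gives $\ell^n\in\Lc$ such that
\begin{equation}\label{eq:mix}
(n-1)\,\P\big[w(\Delta c-\Delta\ell^n)^+\big]+\Ph\big[w(\Delta c-\Delta\ell^n)^+\big]\le K+1 .
\end{equation}
The second term will give compactness, and the first one the inequality \eqref{eq:key}.

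\smallskip
\no\underline{Step 1: compactness.} As $w|\Delta c|\le1$, we have $\Ph[w(-\Delta\ell^n)^+]\le K+2$. For $x,z$ in the same component $I$ and an affine function $a$, put
\[
\|a\|_{x,z}:=\int w(x,y,z)\,a(y)^+\,\Ph_x(dy)+\int w(x,y,z)\,a(y)^-\,\Ph_z(dy).
\]
Both $\rho$ and $w$ are symmetric in $(x,z)$, so that
\[
\int\|\ell^n_x-\ell^n_z\|_{x,z}\,\rho(dx,dz)\le2K+4 .
\]
If $\|a\|_{x,z}=0$, then $a\le0$ on $\supp\Ph_x$ and $a\ge0$ on $\supp\Ph_z$. By \eqref{eq:paving} these two sets have the same closed convex hull $\cl I$, and therefore $a=0$ on $\aff I$.

Thus $\|\cdot\|_{x,z}$ is continuous, positively homogeneous, and positive away from $0$ on the finite-dimensional space of affine functions on $\aff I$. Let $\pi_x$ be the orthogonal projection on $\aff I(x)$, and identify affine functions on $\R^d$ with vectors of $\R^{d+1}$. Then $\|a\|_{x,z}\ge\kappa(x,z)\,|a\circ\pi_x|$ for some $\kappa(x,z)\in(0,1]$, and the largest such $\kappa$ is measurable because it suffices to test rational $a$. So $(\ell^n_x-\ell^n_z)\circ\pi_x$ is bounded in $\Leb^1(\kappa\rho)$. By Koml\'os, the Ces\`aro means $\bar\ell^n$ of a subsequence are such that
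\begin{equation}\label{eq:conv}
\bar\ell^n_x-\bar\ell^n_z\ \mbox{ converges on }\aff I(x),\quad\mbox{for $\rho$-a.e.\ }(x,z).
\end{equation}

\no\underline{Step 2: the limit.} By \eqref{eq:mix} and convexity, $\P[w(\Delta c-\Delta\bar\ell^n)^+]\to0$. Fatou's lemma gives $\Delta c\le\lim_n\Delta\bar\ell^n$, $\P$-a.s. By Fubini, there is a Borel set $\Gamma\subset\{Y\in\cl I(X)\}$ with $\P[\Gamma]=1$ such that, for each $(x,y)\in\Gamma$, this inequality holds for $\mu_{I(x)}$-a.e.\ $z$.

For $\eta$-a.e.\ $I$, \eqref{eq:conv} and Fubini give a point $x_I\in I$ such that $\ell_x:=\lim_n(\bar\ell^n_x-\bar\ell^n_{x_I})$ exists on $\aff I$ for $\mu_I$-a.e.\ $x$. Let $D$ be the set of those $x\in I$ for which, in addition, $(x,\ell_x)$ lies in the support of the law of $z\mapsto(z,\ell_z)$ under $\mu_I$. Then $\mu_I[D]=1$. Fix $x\in D$ and $y\in\Gamma_x$. The inequality in \eqref{eq:key} holds for $\mu_I$-a.e.\ $z$. As $c(\cdot,y)$ is continuous on $I$, it is a closed condition on the pair $(z,\ell_z)$. It therefore holds on the support of the law of this pair, and in particular for all $z\in D$.
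\end{proof}

\subsection{Differentiation at density points}\label{subsect:density}

\begin{proof}[\bf Proof of Proposition \ref{prop:diff}]
We work in $\aff I$, the case $\dim I=0$ being trivial. For $x\in D$, let $\Fc_x$ be the set of finite sums
\[
f=\sum_i\lambda_i\,c(\cdot,y_i),\quad\mbox{with}\quad y_i\in\Gamma_x,\quad\lambda_i>0,\quad\sum_i\lambda_i(1,y_i)=(1,x).
\]
Every finite subset of $\Gamma_x$ appears among the $y_i$ of such a sum. Indeed, if $\bar y$ is its mean, then $x+\eps(x-\bar y)\in\conv\Gamma_x$ for small $\eps>0$. For each $x\in D$, choose one $g_x\in\Fc_x$ and a sub-gradient $p(x)$ of $g_x$ at $x$.

\smallskip
\no\underline{Step 1: a two-point inequality.} Let $x,z\in D$ and $f\in\Fc_x$. Averaging \eqref{eq:key} gives $f(z)-f(x)\le(\ell_z-\ell_x)(x)$, and likewise $g_z(x)-g_z(z)\le(\ell_x-\ell_z)(z)$. Their sum reads
\begin{equation}\label{eq:two}
f(z)-f(x)\le g_z(z)-g_z(x)+(\nabla\ell_x-\nabla\ell_z)\cdot(z-x).
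\end{equation}

\no\underline{Step 2: a common super-gradient.} Fix $n\ge1$. Each $z\in D$ has a rational radius $r>0$ such that
\[
g_z(z)-g_z(x)\le p(z)\cdot(z-x)+\tfrac1n|z-x|\qquad\mbox{for }x\in I,\ |x-z|\le r .
\]
Split $D$ into countably many cells, such that on each cell $r$ is constant, the diameter is at most $r$, and both $p$ and $\nabla\ell$ oscillate by at most $\frac1n$. For $x,z$ in the same cell $E$ and $f\in\Fc_x$, \eqref{eq:two} gives
\begin{equation}\label{eq:cell}
f(z)-f(x)\le p(x)\cdot(z-x)+\tfrac3n|z-x| .
\end{equation}
By the Lebesgue density theorem, almost every $x\in D$ is, for every $n$, a density point of the closure of its cell $E$. Fix such an $x$. Then $\dist(z,E)=o(|z-x|)$ as $z\to x$. Since $f$ is Lipschitz near $x$, \eqref{eq:cell} extends to all $z\in I$ up to an error $o(|z-x|)$. As $n$ is arbitrary,
\begin{equation}\label{eq:super}
f(z)-f(x)\le p(x)\cdot(z-x)+o(|z-x|)\qquad\mbox{for every }f\in\Fc_x .
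\end{equation}

\no\underline{Step 3: the affine map.} Let $f=\sum_i\lambda_ic(\cdot,y_i)\in\Fc_x$, and let $q_i$ be a sub-gradient of $c(\cdot,y_i)$ at $x$. Then $\sum_i\lambda_iq_i$ is a sub-gradient of $f$, so it equals $p(x)$ by \eqref{eq:super}. The remainders $c(z,y_i)-c(x,y_i)-q_i\cdot(z-x)$ are each bounded below by $o(|z-x|)$, and their weighted sum is bounded above by $o(|z-x|)$. Hence each of them is $o(|z-x|)$. This shows that $c_x(x,\cdot)$ exists on $\Gamma_x$, and that
\[
\sum_i\lambda_i\,c_x(x,y_i)=p(x).
\]
If $\sum_it_i(1,y_i)=0$, the same identity holds with the weights $\lambda_i+\eps t_i$ for small $\eps$, whence $\sum_it_i\,c_x(x,y_i)=0$. As the $y_i$ may include any finite subset of $\Gamma_x$, the map $(1,y)\mapsto c_x(x,y)$, $y\in\Gamma_x$, extends to a linear map on $\R^{d+1}$.
\end{proof}

\subsection{Loss of one derivative in the converse}\label{subsect:example}

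This subsection only serves Remark \ref{rmk}, and plays no role in the proof of Theorem \ref{thm}.

\begin{proof}[\bf Proof of Example \ref{ex:density}]
On $\{0\}\times S_0$ we have $c_x=A$ and $c_{xy}-\nabla A=-1$, so the hypotheses hold. Suppose that the conclusion holds with $\Ctn^1$ densities $f$ and $g$ for $\mu_0$ and $\nu_0$, and label the maps so that $T_j(0)=j$. Choose an open interval $J$ near $0$ on which $f>0$ and $|T_j-j|<\frac12$ for all $j$. As $\nu_0$ has no atom, no $T_j$ is constant on a subinterval, and we may shrink $J$ so that no $T_j'$ vanishes on it.

Assumption \ref{ass} holds, because $|c|\le2|X|$ and the components are points or countably many open intervals. By \eqref{eq:paving}, almost all $x\in J$ lie in the same component $I\supset[-\frac32,\frac32]$. Take $\Gamma$, $D$ and $\ell$ from Proposition \ref{prop:mult}. For a.e.\ $x\in J$, we have $x\in D$ and $T_j(x)\in\Gamma_x$ for all $j$.

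Fix $i\in\{-1,0,1\}$. If $|y-i|<\frac12$, $z\in D$ and $y\in\Gamma_z$, then by \eqref{eq:key} the slope $-\ell_z'$ is a sub-gradient at $y$ of the convex function $\sup_{z'\in D}\{c(z',i)-\ell_{z'}(\cdot)\}$. This function has several sub-gradients at only countably many points. So for a.e.\ $x\in J$, and every $z\in D$ with $T_i(x)\in\Gamma_z$, the function $\ell_z-\ell_x$ is constant. The constant is $c(z,i)-c(x,i)$, by \eqref{eq:key} used in both directions at $T_i(x)$. Then \eqref{eq:key} at $T_{i\pm1}(x)$ gives
\[
c(z,i\pm1)-c(x,i\pm1)\le c(z,i)-c(x,i).
\]
As $c_x(\cdot,j)$ is strictly increasing in $j\in S_0$, this forces $z=x$.

Under $\P^*$, the event $Y\in I$ implies a.s.\ that $X\in D$ and $Y\in\Gamma_X$. Hence all the mass of $\nu_0$ in $T_i(J)$ comes from $J$ through $T_i$, and $g(T_i)\,|T_i'|=\lambda_if>0$ on $J$. It follows that $T_{-1}$, $T_0$ and $T_1$ are $\Ctn^2$ on $J$. By Theorem \ref{thm} (i) and continuity, the points $(T_{-1},-1)$, $(T_0,G')$ and $(T_1,1)$ are collinear on $J$. Therefore
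\[
G'=2\,\frac{T_0-T_{-1}}{T_1-T_{-1}}-1
\]
is $\Ctn^2$ on $J$, which contradicts the choice of $G$.
\end{proof}

\end{document}
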